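\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\op{\mathrm{op}}
\newcommand\into{\hookrightarrow}
\newcommand\onto{\twoheadrightarrow}
\newcommand\wt[1]{\widetilde{#1}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\im{im}

\begin{document}

\title[Subspace filtrations and the syzygy theorem]
      {Subspace filtrations and the syzygy theorem for modules over posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Miller's syzygy theorem, which identifies the
finitely encoded modules over a poset with those that have finite fringe
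presentations, or finite presentations or resolutions by upset or downset
modules.  Each of these conditions is shown to say that the module is a
quotient of two filtrations of one finite-dimensional vector space, each
filtration taking finitely many values.  The encoding, presentations, and
resolutions are read off from those values by elementary linear algebra.
The claims about subordination, domination, and semialgebraicity follow
from the same constructions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

\noindent
When a finite simplicial complex is filtered by a poset~$Q$, its homology
at the parameter~$q$ is a space~$A_q$ of cycles modulo a space~$B_q$ of
boundaries.  All of these spaces lie in one vector space~$V$, the chains of
the whole complex.  They grow with~$q$, and only finitely many of them
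occur, no matter how large $Q$~is.  Call such an expression $M \cong A/B$
a \emph{model} of the $Q$-module~$M$ (Definition~\ref{d:model}).

The syzygy theorem of Miller \cite[Theorem~5.16]{Mil17}, published in
\cite[Theorem~6.12]{Mil25}, equates a combinatorial finiteness condition
on a $Q$-module with five homological ones.  The purpose of this note is to
prove it (Theorem~\ref{t:syzygy}) by showing that all six amount to having
a model.  The proof quotes nothing beyond bases and duals of
finite-dimensional vector spaces.

\subsection{Acknowledgements}

The theorem and the notions in Section~\ref{s:defs} are Miller's, as is the
device of sorting poset elements by which upsets in a finite list contain
them.  Models abstract the usual description of persistent homology by
cycles and boundaries \cite{EH10}.  The closest precedent for
Proposition~\ref{p:upset} is Perling's use of poset representations and
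subspace arrangements to resolve toric sheaves
\cite[Sections~2 and~5]{Per05}; Tchernev \cite{Tch07} also builds
multigraded resolutions from linear algebra in a fixed vector space.  The
reason that the resolution stops, namely that syzygies vanish where the
support is minimal, is the classical reason that finite posets have finite
global dimension; see \cite{Mit68} for that subject.
Example~\ref{e:disconnected} adapts the obstruction in
\cite[Example~4.25]{Mil25} and~\cite{Waa24}.  The contribution here is the
characterization by models and the proof organized around it.

\subsection{Earlier proofs}\label{sub:earlier}

To resolve a module encoded by a finite poset~$P$, Miller embeds $P$
in~$\ZZ^n$ and takes a left Kan extension.  He resolves the result by a
syzygy theorem for finitely determined $\ZZ^n$-modules, which rests on the
injective resolutions of Goto and Watanabe, on \v Cech hulls, and on Matlis
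duality \cite[Sections~4 and~5]{Mil17}.  The passage through~$\ZZ^n$ can be
replaced by standard facts about the incidence algebra of~$P$ (see
\cite{BBH23} for this viewpoint): its projectives and injectives, the
homomorphisms among them, and the finiteness of its global dimension.

That shortcut, however, starts from an encoding and does not help to
produce one.  For the converse, and for the comparison with constant
subdivisions added in~\cite{Mil25}, Miller orders a finite set of
``uptight regions'' and descends the module to the resulting poset.  This
step is delicate.  Comparability of regions is not transitive, so structure
maps have to be composed along sequences of regions and shown to be
independent of the sequence \cite[Section~4]{Mil25}.

\subsection{One ambient vector space}\label{sub:ambient}

Models shorten both directions because every map in sight is induced by a
linear map that does not depend on~$q$.
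\begin{itemize}
\item
No descent is needed.  The pairs $(A_q,B_q)$ are already ordered by
inclusion, and the quotients already form a module over them
(Lemma~\ref{l:model=>encoding}).
\item
No projective or injective modules are needed.  A filtration is covered by
the direct sum of its values, and the kernel is a filtration with fewer
nonzero values (Proposition~\ref{p:upset}).
\item
No spaces of homomorphisms need to be computed.  The scalar matrices are
visible from the start; that of the fringe presentation has blocks
$A_q \into V \onto V/B_{q'}$ (Proposition~\ref{p:fringe}).
\end{itemize}

One point about the statement needs mention.  The components of the maps in
upset and downset presentations and resolutions are required here to be
connected (Definition~\ref{d:indicator}), as in the published theorem.  The
preprint \cite{Mil17} imposes this only on fringe presentations.
Section~\ref{sub:connected} shows that the difference is immaterial over
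partially ordered groups and over finite fields, but that in general the
theorem is false without the requirement.

\subsection*{Advice for the reader}

The whole proof is in Sections~\ref{s:models} and~\ref{s:syzygy}.  It does
not depend on Section~\ref{s:complements}, which also applies the method to
the constant subdivisions and tame morphisms of~\cite{Mil25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Encodings, presentations, and resolutions}\label{s:defs}

\subsection{Finite encoding}

Fix a field~$\kk$ and a poset~$Q$ throughout.  A \emph{$Q$-module} $M$ is a
functor from $Q$ to $\kk$-vector spaces: it has a space $M_q$ in each
\emph{degree} $q \in Q$ and compatible \emph{structure maps}
$M_q \to M_{q'}$ for $q \preceq q'$.  Kernels, images, and cokernels are
taken degree by degree.

\begin{defn}\label{d:encoding}
A \emph{finite encoding} of~$M$ consists of an order-preserving map
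$\pi: Q \to P$ to a finite poset, a $P$-module~$H$ of finite dimension in
every degree, and an isomorphism $M \cong \pi^*H$, where
$(\pi^*H)_q = H_{\pi(q)}$.  If one exists then $M$ is \emph{finitely
encoded}.  When $Q$ is a partially ordered real vector space of finite
dimension, a finite encoding with semialgebraic fibers is called
\emph{semialgebraic}, and so is a module that has one.
\end{defn}

\subsection{Indicator descriptions}

\begin{defn}\label{d:indicator}
The constant module $\kk[Q]$ has $\kk$ in each degree and identity structure
maps.  Each upset $U \subseteq Q$ supports a submodule $\kk[U]$
of~$\kk[Q]$, its \emph{upset module}.  Each downset $D \subseteq Q$
supports a quotient $\kk[D]$, its \emph{downset module}.  A homomorphism
$\kk[S] \to \kk[S']$ between modules of these kinds is \emph{connected} if
it is multiplication by the same scalar in all degrees from $S \cap S'$.
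\end{defn}

\begin{defn}\label{d:description}
Let each $F$ below be a direct sum of upset modules and each $E$ a direct
sum of downset modules, and let the maps between these sums have connected
components.  An \emph{indicator description} of~$M$ is any of the following:
\begin{enumerate}
\item a \emph{fringe presentation} $F \to E$, whose image is isomorphic
to~$M$;
\item an \emph{upset presentation} $F_1 \to F_0$, whose cokernel is
isomorphic to~$M$;
\item a \emph{downset copresentation} $E^0 \to E^1$, whose kernel is
isomorphic to~$M$;
\item an \emph{upset resolution}, an exact sequence
$\cdots \to F_1 \to F_0 \to M \to 0$;
\item a \emph{downset resolution}, an exact sequence
$0 \to M \to E^0 \to E^1 \to \cdots$.
\end{enumerate}
Its \emph{labels} are the upsets and downsets of its summands.  It is
\begin{itemize}
\item \emph{finite} if it has finitely many summands in total;
\item \emph{subordinate} to an encoding of~$M$, which then \emph{dominates}
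it, if each label is a union of fibers of the encoding; and
\item \emph{semialgebraic} if some semialgebraic encoding of~$M$
dominates~it.
\end{itemize}
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Models of poset modules}\label{s:models}

\subsection{Models and encodings}

\begin{defn}\label{d:model}
Fix a vector space $V$ of finite dimension.
\begin{enumerate}
\item
A \emph{filtration} $A$ of~$V$ is a family of subspaces $A_q \subseteq V$
with $A_q \subseteq A_{q'}$ for $q \preceq q'$; equivalently, it is a
submodule of $V \otimes \kk[Q]$.  The subspaces $A_q$ are its
\emph{values}, and $A$ is \emph{finite} if it has finitely many distinct
values.
\item
A \emph{model} of~$M$ is a pair $B \subseteq A$ of finite filtrations of
some such~$V$ with $M \cong A/B$.  Its \emph{cells} are the nonempty fibers
of the map $q \mapsto (A_q,B_q)$.
\end{enumerate}
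\end{defn}

\begin{lemma}\label{l:encoding=>model}
Given a finite encoding $\pi$ of~$M$, there is a model of~$M$ whose cells
are unions of fibers of~$\pi$.
\end{lemma}
\begin{proof}
Set $V = \bigoplus_{p \in P} H_p$ and
$A_q = \bigoplus_{p \preceq \pi(q)} H_p$.  The structure maps
$H_p \to H_{\pi(q)}$ sum to a homomorphism $A \to \pi^*H$, which is
surjective because $p = \pi(q)$ indexes a summand.  Let $B$ be its kernel.
Both $A_q$ and~$B_q$ depend only on~$\pi(q)$.
\end{proof}

For a set $\Upsilon$ of upsets, write
$\Upsilon_q = \{U \in \Upsilon \mid q \in U\}$.

\begin{lemma}\label{l:model=>encoding}
Given a model of~$M$ and a finite set $\Upsilon$ of upsets, possibly empty,
$M$ is finitely encoded by the map $\pi: q \mapsto (A_q,B_q,\Upsilon_q)$.
\end{lemma}
\begin{proof}
Let $P$ be the finite set of triples that occur, ordered by inclusion in
each slot, so $\pi$ preserves order.  Set $H_{(X,Y,S)} = X/Y$, with
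structure maps $v + Y \mapsto v + Y'$.  Then $\pi^*H = A/B$.
\end{proof}

\subsection{Resolutions from models}

\begin{defn}\label{d:cover}
Fix a finite filtration $A$ of~$V$, and let $W$ run over its distinct
values.  The \emph{cover} of~$A$ is the module
$$
  \wt A = \bigoplus_W W \otimes \kk[U_W],
  \quad\text{where}\quad
  U_W = \{q \in Q \mid W \subseteq A_q\}.
$$
\end{defn}

A choice of basis in each~$W$ makes $\wt A$ a finite direct sum of upset
modules.  At the same time, $\wt A$ is a filtration of the external direct
sum $\bigoplus_W W$, with $\wt A_q = \bigoplus_{W \subseteq A_q} W$.  The
addition map $\sigma: \bigoplus_W W \to V$ restricts to a homomorphism
$\wt A \onto A$, which is surjective because $W = A_q$ is one of the
summands in degree~$q$.

\begin{prop}\label{p:upset}
Any model of~$M$ yields a finite upset resolution of~$M$ whose labels are
unions of cells.
\end{prop}
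\begin{proof}
Let $F_0 = \wt A$, and let $K^1$ be the kernel of $F_0 \onto A \onto A/B$.
This kernel is a filtration whose value at~$q$ depends only on $(A_q,B_q)$,
so it is finite.  Given the finite filtration~$K^i$, let $F_i$ be its cover
and let $K^{i+1}$ be the kernel of $F_i \onto K^i$.  Thus
$$
  K^{i+1}_q
  =
  \ker\Bigl(\bigoplus_{W \subseteq K^i_q} W \to K^i_q\Bigr),
$$
with $W$ running over values of~$K^i$.  This subspace depends only
on~$K^i_q$.  It vanishes when $K^i_q = 0$.  It also vanishes when $K^i_q$ is
minimal among the nonzero values of~$K^i$, since the displayed map is then
the identity.  So if $K^i \neq 0$ then $K^{i+1}$ has fewer nonzero values
than~$K^i$.  Hence $K^i = 0$ for large~$i$, and the maps
$F_i \onto K^i \into F_{i-1}$ form a finite resolution of~$M$.

Each differential is, in all degrees, the restriction of a single linear
map~$\sigma$.  Its components are therefore connected, their scalars being
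the entries of the matrix of~$\sigma$.  The labels are unions of cells
because $A$ and every~$K^i$ are constant on cells.
\end{proof}

\begin{prop}\label{p:downset}
Any model of~$M$ yields a finite downset resolution of~$M$ whose labels are
unions of cells.
\end{prop}
\begin{proof}
The dual spaces $M_q^*$ form a module $M^*$ over the opposite
poset~$Q^\op$.  The annihilators $A_q^\perp \subseteq B_q^\perp$ in~$V^*$
give a model $M^* \cong B^\perp/A^\perp$ with the same cells.  Resolve $M^*$
by Proposition~\ref{p:upset} and take duals again.  This preserves
exactness, transposes the scalar matrices, and turns each upset module
over~$Q^\op$ into the downset module over~$Q$ with the same label.  The
result resolves $M^{**} \cong M$.
\end{proof}

\begin{example}\label{e:wing}
Fix upsets $Q \supsetneq U \supsetneq U' \neq \varnothing$ and a line $L$
inside a plane $L'$ in $V = \kk^3$.  Let $A_q = V$ for all~$q$, and let
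$B_q$ be $0$ outside~$U$, the line on $U \smallsetminus U'$, and the plane
on~$U'$.  The toy fly wing module in \cite[Section~1]{Mil17} has this form.
Here $K^1 = B$ has two nonzero values, $K^2$ has one, and $K^3 = 0$.  The
resolution is
$$
  0 \to \kk[U'] \to \kk[U] \oplus \kk[U']^2 \to \kk[Q]^3 \to A/B \to 0.
$$
\end{example}

\subsection{Fringe presentations from models}

\begin{prop}\label{p:fringe}
Any model of~$M$ yields a finite fringe presentation of~$M$ whose labels are
unions of cells.
\end{prop}
\begin{proof}
With $Y$ running over the distinct values of~$B$, set
$$
  E = \bigoplus_Y\, (V/Y) \otimes \kk[D_Y],
  \quad\text{where}\quad
  D_Y = \{q \in Q \mid B_q \subseteq Y\},
$$
and choose a basis in each~$V/Y$.  The maps
$v + B_q \mapsto (v + Y)_{Y \supseteq B_q}$ define a homomorphism
$A/B \to E$, which is injective because $Y = B_q$ indexes a summand in
degree~$q$.  So $\wt A \onto A/B \into E$ has image isomorphic to~$M$.  Its
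block from $W$ to~$V/Y$ is the same map $W \into V \onto V/Y$ in all degrees
from $U_W \cap D_Y$, so its components are connected.  Membership of~$q$ in
$U_W$ or~$D_Y$ depends only on $(A_q,B_q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syzygy theorem for poset modules}\label{s:syzygy}

\begin{thm}\label{t:syzygy}
For a module $M$ over any poset~$Q$, being finitely encoded is equivalent to
having a model, and also to having any one of these:
\begin{enumerate}
\item a finite fringe presentation;
\item a finite upset presentation;
\item a finite downset copresentation;
\item a finite upset resolution;
\item a finite downset resolution.
\end{enumerate}
Moreover,
\begin{enumerate}\setcounter{enumi}{5}
\item all five can be chosen subordinate to a prescribed finite encoding
of~$M$; and
\item any prescribed one of the five is dominated by a finite encoding
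of~$M$.
\end{enumerate}
If $Q$ is a partially ordered real vector space of finite dimension, then
with ``semialgebraic'' in place of ``finite'', each of items 1--5 is
equivalent to $M$ being semialgebraic, and items 6 and~7 still hold.
\end{thm}
\begin{proof}
Lemmas~\ref{l:encoding=>model} and~\ref{l:model=>encoding} give the claim
about models.  Given a finite encoding, apply Propositions~\ref{p:upset},
\ref{p:downset}, and~\ref{p:fringe} to the model from
Lemma~\ref{l:encoding=>model}, and truncate the resolutions to get a
presentation and a copresentation.  Every label is a union of cells and
hence of fibers.  This produces items 1--5 and proves item~6.

Conversely, fix a finite indicator description.  Let $\Upsilon$ consist of
all its upset labels and the complements of all its downset labels.  Let
$\phi$ be its map $F \to E$ or $F_1 \to F_0$ or $E^0 \to E^1$, as the case
may be.  By connectedness, $\phi_q$ is the submatrix of one fixed scalar
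matrix given by the rows and columns whose labels contain~$q$.  So $\phi_q$,
along with its source and target, depends only on~$\Upsilon_q$.  Define
$B \subseteq A \subseteq \kk[Q]^n$ as follows.
\begin{itemize}
\item
For items 2 and~4, let $A = F_0$ and $B = \im\phi$, where $F_0$ has $n$
summands.
\item
For items 1, 3, and~5, $M$ is isomorphic to a submodule $N$ of a direct sum
of $n$ downset modules, namely $N = \im\phi$ or $N = \ker\phi$.  Let $\rho$
be the projection of~$\kk[Q]^n$ onto that sum, and set $A = \rho^{-1}(N)$
and $B = \ker\rho$.
\end{itemize}
In both cases $M \cong A/B$ and $(A_q,B_q)$ depends only on~$\Upsilon_q$, so
this is a model.  Lemma~\ref{l:model=>encoding} now gives a finite encoding
whose fibers are those of $q \mapsto \Upsilon_q$.  Every label is a union of
these fibers.  This proves item~7 and completes the equivalence.

If $M$ is semialgebraic, then item~6 applied to any semialgebraic encoding
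gives semialgebraic descriptions of all five kinds subordinate to it.
Conversely, a semialgebraic description is dominated by a semialgebraic
encoding of~$M$ by definition.
\end{proof}

\begin{remark}\label{r:boolean}
For the semialgebraic converse it is enough that a finite description have
semialgebraic labels, since the fibers just constructed are finite
intersections of labels and their complements.  For the same reason, the
theorem holds with fibers and labels restricted to any Boolean algebra of
subsets of~$Q$, such as the piecewise linear sets.
\end{remark}

\begin{remark}\label{r:pullback}
Subordination could be read more strictly, as asking that each label be the
preimage of an upset or downset of~$P$.  The theorem holds in that sense
too.  For item~6, apply it to the $P$-module~$H$ and pull back along~$\pi$,
which preserves exactness and connectedness.  For item~7, each
$U \in \Upsilon$ is the preimage of the upset of triples $(X,Y,S)$ with
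$U \in S$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tameness and connectedness}\label{s:complements}

\subsection{Constant subdivisions}\label{sub:tame}

The published theorem adds one more equivalent condition
\cite[Definitions~2.6 and~2.11]{Mil25} and a corresponding class of
homomorphisms \cite[Definition~4.27]{Mil25}.

\begin{defn}\label{d:tame}
A module $M$ is \emph{tame} if $Q$ has a partition into finitely many
regions~$I$, with finite-dimensional spaces~$M_I$ and isomorphisms
$M_I \to M_i$ for $i \in I$, such that for $i \preceq j$ in regions $I$
and~$J$, the composite $M_I \to M_i \to M_j \to M_J$ is a map $\mu_{JI}$
depending only on $I$ and~$J$.  A homomorphism $M \to M'$ is \emph{tame} if
such data can be chosen for both modules, with the same partition, so that
each composite $M_I \to M_i \to M'_i \to M'_I$ is independent of $i \in I$.
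\end{defn}

\begin{prop}\label{p:tame}
A module is tame if and only if it is finitely encoded.
\end{prop}
\begin{proof}
The nonempty fibers of a finite encoding serve as regions.  Conversely, let
$M$ be tame.  Set $V = \bigoplus_I M_I$, and let $A_q$ be the sum of those
$M_I$ for which some $i \in I$ satisfies $i \preceq q$.  Map such a summand
to~$M_q$ by $M_I \to M_i \to M_q$.  If $J$ is the region of~$q$, then this
map is $\mu_{JI}$ followed by the isomorphism $M_J \to M_q$, so it is
independent of~$i$.  The same $i$ serves for all $q' \succeq q$, so these
maps define a homomorphism $A \to M$.  It is surjective because $I = J$
indexes a summand.  Its kernel $B_q$ depends only on $A_q$ and~$J$.  Hence
$B \subseteq A$ is a model, and Lemma~\ref{l:model=>encoding} applies.
\end{proof}

The cells of this model are Boolean combinations of the regions and the
upsets they generate, so they are semialgebraic or piecewise linear whenever
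those sets are.

\begin{prop}\label{p:lift}
For each of the five kinds of indicator description, a tame homomorphism
$M \to M'$ lifts to a morphism, with connected components, between suitable
finite descriptions of $M$ and~$M'$.
\end{prop}
\begin{proof}
Build both models as in Proposition~\ref{p:tame} from the common partition.
The direct sum $f: V \to V'$ of the maps $M_I \to M'_I$ carries $A$
into~$A'$ and $B$ into~$B'$, and it induces the given homomorphism.

Resolve $M$ by Proposition~\ref{p:upset}.  For~$M'$, start instead with
$F'_0 = \wt A \oplus \wt{A'}$, mapping the first summand to~$A'$
by~$f\sigma$.  The inclusion $F_0 \into F'_0$ lifts~$f$.  It is the
restriction of one linear map, and it carries $K^1$ into the finite
filtration $\ker(F'_0 \to M')$, so the step can be repeated on these two
kernels.  Once $K^i = 0$ no more summands are added, and the count in
Proposition~\ref{p:upset} ends the second resolution.  Duality and
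truncation give the cases of downset resolutions and (co)presentations.

For fringe presentations, with $E$ and~$E'$ as in
Proposition~\ref{p:fringe}, use $\wt A \to E \oplus E'$ and
$\wt A \oplus \wt{A'} \to E'$, where the new blocks $\wt A \to E'$ are
induced by~$f$.  The lift is the inclusion on sources and the projection on
targets.
\end{proof}

\subsection{The connectedness hypothesis}\label{sub:connected}

\begin{remark}\label{r:directed}
If any two elements of~$Q$ have an upper bound, then every homomorphism
$\kk[U] \to \kk[U']$ is connected: its scalars in two degrees from
$U \cap U'$ both equal its scalar at an upper bound.  The dual statement
holds for downset modules and lower bounds.  Both apply to the partially
ordered groups and vector spaces of~\cite{Mil17}, since these are generated
by their positive cones.
\end{remark}

\begin{remark}\label{r:finite-field}
If $\kk$ is finite, then $V$ has finitely many subspaces, so every
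filtration is finite.  The pair $B \subseteq A$ in the proof of
Theorem~\ref{t:syzygy} is then a model whether or not the components
of~$\phi$ are connected, and Lemma~\ref{l:model=>encoding} still gives a
dominating encoding.  Over a finite field, therefore, the finitely encoded
modules are exactly the subquotients of the modules~$\kk[Q]^n$.  In
particular, all of their submodules and quotients are finitely encoded,
which fails for real coefficients~\cite{Waa24}.
\end{remark}

\begin{example}\label{e:disconnected}
Let $\kk$ be infinite.  Let $Q$ consist of an antichain
$C = \{c_\lambda \mid \lambda \in \kk\}$ and two incomparable elements $a$
and~$b$ beneath all of~$C$.  Define an injection
$$
  \kk[C] \into \kk[C \cup \{a\}] \oplus \kk[C \cup \{b\}]
$$
by $1 \mapsto (\lambda,-1)$ in degree~$c_\lambda$, and let $M$ be its
cokernel.  This would be a finite upset resolution of~$M$ if connectedness
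were not required.  The kernel of $M_a \oplus M_b \to M_{c_\lambda}$ is the
line through $(\lambda,-1)$.  But if $M \cong \pi^*H$, then this kernel
depends only on~$\pi(c_\lambda)$.  So $\pi$ is injective on~$C$, and $M$ is
not finitely encoded.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Future directions}\label{s:future}

The syzygy theorem asserts neither minimality nor a bound on length.  The
resolution in Proposition~\ref{p:upset} has length at most the number of
cells, whereas the route through~$\ZZ^n$ gives the order dimension of the
encoding poset, which can be much smaller.  Miller conjectures that
length~$n$ always suffices when $Q = \RR^n$ \cite[Conjecture~14.6]{Mil17}.
Since the first syzygy $K^1$ is a finite filtration, that bound would follow
if every finite filtration indexed by~$\RR^n$ had an upset resolution of
length at most $n-1$.  Whether this is so is not settled here.

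\end{document}
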